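\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\GO}{\mathring{\mathfrak g}}
\newcommand{\RO}{\mathring{\rho}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\tC}{\widetilde C}
\newcommand{\tp}{\widetilde p}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\Hom}{Hom}
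\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The twisted Verlinde formula by orthogonalization]{The Verlinde formula for twisted conformal blocks by orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Deshpande and Mukhopadhyay for the ranks of the bundles of twisted conformal blocks. It applies to every finite group preserving a Borel subalgebra of a simple Lie algebra, with no restriction on the level, the genus or the ramification. We deduce the formula from the untwisted Verlinde formula and the basic properties of twisted conformal blocks established by Hong and Kumar.

The main observation is that one family of three-pointed blocks consists of ordinary spaces of invariants, and that this family determines the action of the untwisted fusion ring on the twisted modules by Gram--Schmidt orthogonalization. The deduction uses no tensor categories, modular functors or vanishing theorems.
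\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\frg$ be a simple complex Lie algebra, $\ell$ a positive integer, and $P_\ell(\frg)$ the set of dominant weights of level $\ell$. Tsuchiya, Ueno and Yamada \cite{TUY} attached to each tuple of such weights a bundle of conformal blocks on the moduli stack of stable pointed curves. Its rank is given by the formula of Verlinde \cite{Ver}, which became a theorem through the work of Faltings \cite{Fal} and Teleman \cite{Tel}. We refer to \cite{Bea,Kum} for expositions.

The twisted theory replaces the curve by a Galois cover whose group $\Gamma$ also acts on $\frg$. Its foundations are due to Frenkel--Szczesny \cite{FS}, Damiolini \cite{Dam} and, in the generality needed here, Hong--Kumar \cite{HK1}. Let us recall the definition.

Let $C$ be a smooth projective curve of genus $g$ with marked points $\mathbf p=(p_1,\dots,p_n)$. Let $\Gamma$ be a finite group acting on $\frg$, and let $\chi:\pi_1(C\setminus\mathbf p)\to\Gamma$ be a homomorphism with image $\Gamma^\circ$. The images of a standard system of generators satisfy
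\[
[a_1,b_1]\cdots[a_g,b_g]\,m_1\cdots m_n=1 .
\]
The map $\chi$ defines a $\Gamma$-cover $\tC\to C$ with a lift of the base point. Lifting the paths that join the base point to the $p_i$, we get points $\tp_i\in\tC$ with monodromy $m_i$. For $m\in\Gamma$, let $P^\ell(\frg,m)$ index the integrable irreducible highest weight modules $\Hcal_\lambda$ of level $\ell$ of the twisted affine Lie algebra $\hL(\frg,m)$. Given $\lambda_i\in P^\ell(\frg,m_i)$, the \emph{twisted covacua} are the coinvariants of $\Hcal_{\lambda_1}\otimes\cdots\otimes\Hcal_{\lambda_n}$ under the Lie algebra of $\Gamma$-equivariant regular maps $\tC\setminus\Gamma\widetilde{\mathbf p}\to\frg$. They are the fibers of a vector bundle $\mathbb V_{\vec\lambda,\Gamma}(\tC,C,\widetilde{\mathbf p},\mathbf p)$, whose dual is the bundle of twisted conformal blocks.

A rank formula for double covers was proposed by Birke, Fuchs and Schweigert \cite{BFS}. Deshpande and Mukhopadhyay \cite{DM} proved the general formula. They construct a crossed modular functor and a crossed modular category, using the rigidity theorem of Huang \cite{Hua}.

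Hong and Kumar \cite{HK2} gave another approach. It is conditional on a twisted version of Teleman's vanishing theorem, and it restricts the ramification in type $D_4$. In \cite{HK3} they prove the vanishing for a restricted range of weights, excluding triality. For fusion rules of twisted modules of vertex algebras there are formulas of Dong--Lin \cite{DL} for groups of prime order and of Jiang--Sun \cite{JS} for cyclic groups. These rest on the modularity of the orbifold vertex algebra. One is led to ask:

\begin{question}
Does the twisted formula follow by elementary means from the untwisted formula and factorization?
\end{question}

We show that it does, by giving a new proof of the main theorem of \cite{DM}.

\begin{theorem}[{\cite[Theorem 1.2]{DM}}]\label{thm:main}
If $\Gamma$ preserves a Borel subalgebra of $\frg$, then
\begin{equation}\label{eq:main}
\rank\mathbb V_{\vec\lambda,\Gamma}(\tC,C,\widetilde{\mathbf p},\mathbf p)
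=\sum_{\mu\in P_\ell(\frg)^{\Gamma^\circ}}
\frac{S^{m_1}_{\lambda_1,\mu}\cdots S^{m_n}_{\lambda_n,\mu}}{(S_{0,\mu})^{n+2g-2}} .
\end{equation}
Here $S^m$ is the crossed S-matrix of Definition \ref{def:S}, and $S=S^1$.
\end{theorem}

\begin{remark}
Besides standard Kac--Moody theory \cite{Kac}, we use two results without proof. One is the theorem of Hong and Kumar on propagation, factorization and local freeness (Theorem \ref{thm:HK}). The other is the untwisted Verlinde formula (Theorem \ref{thm:untwisted}). The proof in \cite{DM} also starts from the results of Hong and Kumar and from the untwisted case. We use no result of \cite{DM}.
\end{remark}

\begin{remark}\label{rem:phases}
The crossed S-matrices in \cite{DM} involve choices of roots of unity, which have to be made compatibly. Definition \ref{def:S} makes these choices explicit: $S^m$ is the Kac--Peterson matrix of the diagram automorphism underlying $m$, with each column multiplied by a specified root of unity. These factors cancel in \eqref{eq:main} if the modules are labelled suitably (Corollary \ref{cor:choices}). The formula then involves only the matrices of diagram automorphisms, as it does in \cite{DM}.
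\end{remark}

The proof has three parts, which we now describe together with their sources.

\medskip\noindent{\bf Part I.}
A diagram automorphism $\sigma\ne1$ determines a simple subalgebra $\GO\subset\frg$, equal to $\frg^\sigma$ except in type $A_{2r}$. The set $P^\ell(\frg,\sigma)$ consists of dominant weights of $\GO$, and we write $0_\sigma$ for its zero weight. We prove two orthogonality relations for the rows of $S^\sigma$. This is finite Fourier analysis, of the kind behind the cubature formulas of Moody--Patera \cite{MP}. The link between these matrices and branching to $\GO$ is known from the study of boundary states \cite{GG,PZ,QRS}.

\medskip\noindent{\bf Part II.}
As in \cite{Fal,Bea}, the ranks $N(\lambda_1,\lambda_2,\lambda_3)$ for covers of the three-pointed line are the structure constants of a ring. In our case the ring $K=\bigoplus_\sigma K_\sigma$ is graded by the diagram automorphisms.

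\smallskip\noindent{\it The twisted components.}
A weight estimate shows that
\begin{equation}\label{eq:key}
N(0_\sigma,\nu,0_{\sigma^{-1}})=\dim V_\nu^{\GO}\qquad\text{for every }\nu\in P_\ell(\frg).
\end{equation}
At level one in type $A_{2r-1}$, this identity appears among the examples of \cite[Appendix B]{DM} as a check on the formula. We use it to prove the formula. It determines the inner product on the cyclic module $K_1[0_\sigma]$. The basis of $K_\sigma$ is then recovered by orthogonalizing vectors of the form $[\nu][0_\sigma]$, and the rows of $S^\sigma$ come out of the same process. This step, Proposition \ref{prop:module}, does the work of the modularity theorem in \cite{DM} and of the vanishing conjecture in \cite{HK2}.

\smallskip\noindent{\it Products of twisted components.}
The multiplication in $K$ is now known up to scalars, which correspond to the cocycles in \cite{DM}. Duality determines them except in type $D_4$. There we determine them from a single $\mathfrak S_3$-cover of genus zero.

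\medskip\noindent{\bf Part III.}
For diagram automorphisms, the formula in any genus follows by a computation with handle elements, as in the categorical part of \cite{DM}. We reduce the general case to this one by a gauge transformation. The idea of this reduction is due to Hong and Kumar \cite{HK2}. Our transformation takes values in a torus, so it can be constructed by averaging, and its residues account for the roots of unity in Remark \ref{rem:phases}.

\section*{Part I: Crossed S-matrices}
In this part we define the matrices in Theorem \ref{thm:main} and prove their orthogonality relations. No conformal blocks are involved.

\section{Twisted affine Lie algebras and their S-matrices}\label{sec:notation}

\subsection{Notation}
A finite group preserving a Borel subalgebra also preserves a Cartan subalgebra $\frh$ inside it. Fix a pinning. Let $D$ be the group of diagram automorphisms and $T$ the maximal torus of the adjoint group. Then $\Gamma$ acts through $T\rtimes D$. We write $\sigma_\gamma\in D$ for the image of $\gamma\in\Gamma$, and $\gamma$ acts on weights through $\sigma_\gamma$.

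We use the usual notation $P,Q,Q^\vee,W,\rho,\theta,h^\vee$ for $\frg$, and identify $\frh$ with $\frh^*$ by the invariant form with $(\theta,\theta)=2$. Thus $P_\ell(\frg)$ consists of the dominant $\nu\in P$ with $(\nu,\theta)\le\ell$. Let $V_\nu$ be the irreducible $\frg$-module of highest weight $\nu$, and put $k=\ell+h^\vee$.

Let $m^d=1$ and $z=t^d$. The algebra $\hL(\frg,m)$ is spanned by a central element $c$ and the series $X\in\frg((t))$ with $X(e^{2\pi i/d}t)=mX(t)$. Its cocycle is $\Res_{z=0}(dX,Y)$, and it does not depend on the choice of $d$. An automorphism $\gamma$ of $\frg$ transports $\Hcal_\lambda$ to a module $\Hcal_{\gamma\lambda}$ of $\hL(\frg,\gamma m\gamma^{-1})$. The substitution $t\mapsto t^{-1}$, $c\mapsto-c$ turns the graded dual $\Hcal_\lambda^\vee$ into a module $\Hcal_{\lambda^*}$ of $\hL(\frg,m^{-1})$.

\subsection{Diagram automorphisms}\label{sec:diagram}
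Let $1\ne\sigma\in D$, so that $\frg$ is simply laced. We collect standard facts from \cite[Chapter 6 and \S8.3]{Kac}. The Laurent polynomial part of $\hL(\frg,\sigma)$ is the derived algebra of an affine Kac--Moody algebra. Let $e_i,f_i$ $(0\le i\le r)$ be its Chevalley generators, numbered as in \cite{Kac}, and let $E_i,F_i\in\frg$ be their values at $t=1$. The compact involution of $\frg$ exchanges the lines $\CC E_i$ and $\CC F_i$. The $E_i,F_i$ with $i\ge1$ generate a simple subalgebra $\GO$, with Cartan subalgebra $\frh^\sigma$ and Weyl group $W^\sigma$:
\[
\begin{array}{c|ccccc}
(\frg,|\sigma|)&(A_{2r-1},2)&(D_{r+1},2)&(E_6,2)&(D_4,3)&(A_{2r},2)\\ \hline
\GO&C_r&B_r&F_4&G_2&C_r\\
h^\vee&2r&2r&12&6&2r+1
\end{array}
\]
In the first four cases $\GO=\frg^\sigma$, and its positive roots are restrictions of positive roots of $\frg$. In the last case we arrange the latter property by conjugating all the generators by a lift of an element of the Weyl group of $\frg^\sigma$.

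The weight of $E_0$ is $-\theta_0$, where $\theta_0$ is the highest short root of $\GO$ in the first four cases and $\theta/2$ in the last. Put $\theta_0^\vee=2\theta_0/(\theta_0,\theta_0)$. Let $\mathring\Delta_+$, $\RO$ and $U_\eta$ denote the positive roots, the Weyl vector and the irreducible modules of $\GO$. Restriction of weights is the orthogonal projection $\res:\frh\to\frh^\sigma$. The following hold in all five cases.

\begin{enumerate}
\item[(R1)] The highest root of $\GO$ is $\theta$. Its simple coroots are the sums over the $\sigma$-orbits of simple coroots of $\frg$. Hence its coroot lattice is $Q^\sigma$, and its fundamental weights are the restrictions of those of $\frg$. Simple roots of $\frg$ restrict to positive multiples of simple roots of $\GO$.
\item[(R2)] We have $(\theta_0,\theta)=1$ and $(\RO,\theta_0^\vee)=h^\vee-1$. For dominant $\eta$ we have $(\eta,\theta)\le(\eta,\theta_0^\vee)$.
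\item[(R3)] The lattice $M=\res Q$, which is dual to $P^\sigma$, is spanned by $W^\sigma\theta_0$. The affine reflection group $W^\sigma\ltimes kM$ has the fundamental alcove
\[
\mathcal A=\{y\in\frh^\sigma_{\mathbb R}\text{ strictly dominant}:(y,\theta_0^\vee)<k\}.
\]
\item[(R4)] $P^\ell(\frg,\sigma)$ is the set of dominant weights $\lambda$ of $\GO$ with $(\lambda,\theta_0^\vee)\le\ell$. The affine Dynkin labels of $\Hcal_\lambda$ are the Dynkin labels $\lambda(1),\dots,\lambda(r)$ of $\lambda$, together with $\lambda(0)=\ell-(\lambda,\theta_0^\vee)$.
\end{enumerate}
For $\sigma=1$ we put $\GO=\frg$.

\subsection{Arbitrary automorphisms}
Let $m\in T\rtimes D$ satisfy $m^d=1$ and have image $\sigma\in D$. Suppose that $\psi\in T(\CC((t)))$ satisfies $\psi(e^{2\pi i/d}t)=m\psi(t)\sigma^{-1}$. Then
\begin{equation}\label{eq:gauge}
\widehat\psi:\hL(\frg,\sigma)\to\hL(\frg,m),\qquad
X\mapsto\psi X+\Res_{z=0}(\psi^{-1}d\psi,X)\,c,\quad c\mapsto c,
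\end{equation}
is an isomorphism of Lie algebras. Since $\frh=\frh^\sigma\oplus(1-\sigma)\frh$, we can write
\begin{equation}\label{eq:yh}
m=y\,e^{2\pi ih}\sigma\,y^{-1},\qquad y\in T,\quad h\in\frh^\sigma .
\end{equation}
Then $d\cdot h$ is a coweight, and $\psi=yz^h$ satisfies the condition above. Pullback along this $\widehat\psi$ is the standard bijection $\lambda\mapsto\lambda'$ from $P^\ell(\frg,m)$ to $P^\ell(\frg,\sigma)$; see \cite[\S8.5]{Kac}.

\begin{definition}\label{def:S}
For $\sigma\in D$, a dominant weight $\eta$ of $\GO$ and $\mu\in P_\ell(\frg)^\sigma$, set
\begin{equation}\label{eq:S}
S^\sigma_{\eta,\mu}=\frac{i^{|\mathring\Delta_+|}}{|P^\sigma/k(Q^\vee)^\sigma|^{1/2}}
\sum_{w\in W^\sigma}\epsilon(w)\,e^{-2\pi i(w(\eta+\RO),\,\mu+\rho)/k},
\end{equation}
where $\epsilon(w)$ is the determinant of $w$ on $\frh^\sigma$. The matrix $S^\sigma$ consists of the rows $\eta\in P^\ell(\frg,\sigma)$. For $m$ as in \eqref{eq:yh} and $\lambda\in P^\ell(\frg,m)$, set
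\[
S^m_{\lambda,\mu}=e^{2\pi i(\mu,h)}S^\sigma_{\lambda',\mu}.
\]
\end{definition}

The $S^\sigma$ are the Kac--Peterson matrices \cite[\S\S13.8--13.9]{Kac} used in \cite{DM}, written in terms of the invariant form of $\frg$. We will prove Theorem \ref{thm:main} for an arbitrary choice of \eqref{eq:yh} at each marked point. It will follow that $S^m$ does not depend on this choice.

Put $\xi_\mu=\exp(-2\pi i(\mu+\rho)/k)$. The Weyl denominator and character formulas give
\begin{equation}\label{eq:weyl}
S^\sigma_{0,\mu}>0,\qquad S^\sigma_{\eta,\mu}=S^\sigma_{0,\mu}\,\ch U_\eta(\xi_\mu).
\end{equation}
For $\tau\in D$ we also have
\begin{equation}\label{eq:symm}
S^{\tau\sigma\tau^{-1}}_{\tau\lambda,\tau\mu}=S^\sigma_{\lambda,\mu},\qquad
S^{\sigma^{-1}}_{\lambda^*,\mu}=\overline{S^\sigma_{\lambda,\mu}} .
\end{equation}
The first identity is transport of structure, and the second follows from \eqref{eq:weyl}. Note that for $\sigma\neq1$ all finite dimensional modules of $\frg^\sigma$ and of $\GO$ are self-dual, so that $\lambda^*=\lambda$ and $S^{\sigma^{-1}}=S^\sigma$ is real.

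\section{Orthogonality relations}
Fix $1\ne\sigma\in D$. For a dominant weight $\eta$ of $\GO$, let $s_\eta$ be the function $\mu\mapsto S^\sigma_{\eta,\mu}$ on $P_\ell(\frg)^\sigma$. We give the functions on this set the standard Hermitian product.

\begin{lemma}\label{lem:orth}
\textup{(i)} The $s_\lambda$ with $\lambda\in P^\ell(\frg,\sigma)$ are orthonormal.

\textup{(ii)} If $\eta\ne0$ is dominant and $(\eta,\theta)\le\ell$, then $\langle s_\eta,s_0\rangle=0$.
\end{lemma}

\begin{proof}
Replace $\mu+\rho$ in \eqref{eq:S} by an arbitrary $x\in P^\sigma$. This gives an anti-invariant function on the finite group $P^\sigma/kQ^\sigma$. By (R1), $W^\sigma\ltimes kQ^\sigma$ is an affine reflection group whose fundamental alcove consists of the strictly dominant $x$ with $(x,\theta)<k$. The points of $P^\sigma$ in this alcove are the $\mu+\rho$ with $\mu\in P_\ell(\frg)^\sigma$. They represent distinct free $W^\sigma$-orbits in $P^\sigma/kQ^\sigma$. Every point outside these orbits is fixed by a reflection, so our function vanishes there. Orthogonality of the characters of $P^\sigma/kQ^\sigma$ now gives
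\[
\langle s_\eta,s_\lambda\rangle=\sum_{w\in W^\sigma:\ w(\eta+\RO)\in\lambda+\RO+kM}\epsilon(w).
\]
For $\lambda\in P^\ell(\frg,\sigma)$ the point $\lambda+\RO$ lies in $\mathcal A$, so (i) follows from (R3).

For (ii), suppose that $\eta\ne0$ is dominant and that $\eta+\RO$ lies in the $W^\sigma\ltimes kM$-orbit of $\RO$. We show that $(\eta,\theta)>\ell$. Join a generic point of $\mathcal A$ to $\eta+\RO$ by a segment, and let
\[
\RO=y_0,\ y_1,\ \dots,\ y_q=\eta+\RO\qquad(q\ge1)
\]
be the points of the orbit in the successive alcoves that the segment meets. The segment stays in the open dominant chamber. So each wall it crosses has the form $(y,\alpha)=b$ with $\alpha$ a positive root and $b>0$. As $0$ lies in the closure of $\mathcal A$, the wall is crossed in the direction of increasing $(y,\alpha)$. Thus $y_{j+1}-y_j$ is a positive multiple of a positive root, and $(y_j,\theta)$ does not decrease with $j$. The first wall is $(y,\theta_0^\vee)=k$, so $y_1=\RO+(\ell+1)\theta_0$ by (R2). Hence $(\eta,\theta)\ge(\ell+1)(\theta_0,\theta)=\ell+1$.
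\end{proof}

\section*{Part II: The fusion ring for diagram automorphisms}
In this part we recall how the ranks behave under degeneration. We then compute the ring that they define when $\Gamma=D$.

\section{Properties of twisted covacua}

\subsection{Propagation and factorization}
The following results are proved in \cite[\S4, \S5 and Theorem 8.9]{HK1}.

\begin{theorem}[Hong--Kumar]\label{thm:HK}
Assume that $\Gamma$ preserves a Borel subalgebra of $\frg$.
\begin{enumerate}
\item Let $C$ be smooth, $n\ge2$ and $m_i=1$. The covacua do not change if we allow no poles over $p_i$ and replace $\Hcal_{\lambda_i}$ by $V_{\lambda_i}$, with the action by evaluation at $\tp_i$. In particular, unramified points of weight $0$ may be added or removed.
\item Let an admissible cover have a node whose branches have monodromies $m$ and $m^{-1}$. Normalize the orbit of this node. The covacua of the nodal cover are the direct sum, over $\kappa\in P^\ell(\frg,m)$, of those of the normalization with $\kappa$ and $\kappa^*$ placed at the two branches.
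\item The covacua form a vector bundle on the moduli stack of stable pointed admissible $\Gamma$-covers.
\end{enumerate}
\end{theorem}

The Lie algebras defining the covacua depend only on the composite $\pi_1(C\setminus\mathbf p)\to\Aut(\frg)$. So we may replace $\Gamma$ by $\Gamma^\circ$, or by any finite subgroup of $T\rtimes D$ containing its image. By (3) and the connectedness of Teichm\"uller space, the rank depends only on the $a_j,b_j,m_i,\lambda_i$. We denote it by $N_{\mathbf a,\mathbf b}(\lambda_1,\dots,\lambda_n)$, and omit the subscript when $g=0$. It is invariant under simultaneous conjugation of all the data, since this only moves the lift of the base point.

Contracting a loop around two consecutive marked points, we get from Theorem \ref{thm:HK}
\begin{equation}\label{eq:fact0}
N(\dots,\lambda_i,\lambda_{i+1},\dots)=\sum_{\kappa\in P^\ell(\frg,m_im_{i+1})}N(\lambda_i,\lambda_{i+1},\kappa^*)\,N(\dots,\kappa,\dots).
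\end{equation}
Next contract the $g$ loops with holonomies $a_j$, and normalize. The base becomes a line, and the $j$-th node gives two points with monodromies $a_j$ and $b_ja_j^{-1}b_j^{-1}$. The paths to these points differ by the loop with holonomy $b_j$. So the distinguished lift of the second point is the $b_j$-translate of the branch glued to the first. Therefore
\begin{equation}\label{eq:factg}
N_{\mathbf a,\mathbf b}(\lambda_1,\dots,\lambda_n)=\sum_{\kappa_j\in P^\ell(\frg,a_j)}N(\kappa_1,b_1\kappa_1^*,\dots,\kappa_g,b_g\kappa_g^*,\lambda_1,\dots,\lambda_n).
\end{equation}

\subsection{Covers with two branch points}
Let $1\ne\sigma\in D$. The connected cover with monodromies $(\sigma,1,\sigma^{-1})$ is $t\mapsto t^{|\sigma|}$, marked at $t=0,1,\infty$. Its blocks are described by an affine version of the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}; see \cite{FF} for the untwisted case.

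\begin{lemma}\label{lem:PRV}
Let $\lambda,\kappa\in P^\ell(\frg,\sigma)$ and $\nu\in P_\ell(\frg)$. Then $N(\lambda,\nu,\kappa^*)$ is the dimension of the space of $x\in V_\nu^*$ of $\frh^\sigma$-weight $\lambda-\kappa$ such that
\[
F_i^{\lambda(i)+1}x=0=E_i^{\kappa(i)+1}x\qquad(0\le i\le r).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the algebra generated by the $e_i,f_i$. By Theorem \ref{thm:HK}(1), the dual of the space of covacua is $\Hom_{\mathfrak a}(\Hcal_\lambda\otimes\Hcal_\kappa^\vee,V_\nu^*)$, where $\mathfrak a$ acts on $V_\nu^*$ by evaluation at $1$.

Consider the Verma module covering $\Hcal_\lambda$ and the lowest weight Verma module covering $\Hcal_\kappa^\vee$, with generators $v$ and $v'$. By the Poincar\'e--Birkhoff--Witt theorem, their tensor product is induced from the character by which $\frh^\sigma\oplus\CC c$ acts on $v\otimes v'$. Homomorphisms from it to $V_\nu^*$ therefore correspond to vectors $x$ of weight $\lambda-\kappa$. By \cite[Corollary 10.4]{Kac}, the kernels of the two covering maps are the sums of the Verma submodules generated by the $f_i^{\lambda(i)+1}v$ and by the $e_i^{\kappa(i)+1}v'$. Applying the same observation to these submodules, we see that the kernel of the map onto $\Hcal_\lambda\otimes\Hcal_\kappa^\vee$ is generated by
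\[
f_i^{\lambda(i)+1}v\otimes v'=f_i^{\lambda(i)+1}(v\otimes v'),\qquad
v\otimes e_i^{\kappa(i)+1}v'=e_i^{\kappa(i)+1}(v\otimes v').
\]
This gives the stated conditions on $x$.
\end{proof}

\begin{corollary}\label{cor:PRV}
With the same notation:
\begin{enumerate}
\item[(i)] $N(\lambda,\kappa^*)=\delta_{\lambda,\kappa}$.
\item[(ii)] $N(\lambda,\nu,\kappa^*)=N(\kappa,\nu^*,\lambda^*)$.
\item[(iii)] $N(0_\sigma,\nu,\kappa^*)$ is at most the multiplicity $[V_\nu:U_\kappa]$, with equality if $\kappa=0_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\nu=0$. For (ii), use a positive Hermitian form on $V_\nu$ invariant under the compact form of $\frg$. It gives a conjugate-linear bijection $V_\nu^*\to V_\nu$ that negates weights and exchanges $E_i$ and $F_i$ up to scalars.

In (iii), the conditions $F_ix=0$ for $i\ge1$ say that $x$ is a lowest weight vector for $\GO$, of weight $-\kappa$. This gives the inequality. If $\kappa=0_\sigma$, the conditions with $i\ge1$ say that $x$ is $\GO$-invariant, and the remaining ones are $F_0^{\ell+1}x=0=E_0^{\ell+1}x$. These hold automatically. Indeed, the two vectors have weights $\pm(\ell+1)\theta_0$, which pair with $\theta$ to $\pm(\ell+1)$, whereas $|(\beta,\theta)|\le\ell$ for every weight $\beta$ of $V_\nu^*$.
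\end{proof}

The equality in (iii) is \eqref{eq:key}. Statement (i) also holds for $\sigma=1$, with the same proof.

\subsection{A cover with three branch points}
Only one other cover has to be examined.

\begin{lemma}\label{lem:S3}
Let $\frg$ be of type $D_4$, and let $\tau\ne\tau'$ be transpositions in $D=\mathfrak S_3$. Then $N(0_\tau,0_{\tau'},\kappa^*)=0$ for every nonzero $\kappa\in P^\ell(\frg,\tau\tau')$.
\end{lemma}

\begin{proof}
The cover is connected of degree $6$, with ramification indices $2,2,3$, so $\tC\cong\PP^1$. We use the usual genus zero argument to bound the covacua by finite dimensional coinvariants. Grade each of the three modules by depth in its local coordinate, and their tensor product by total depth.

A vector of positive depth is a sum of vectors $Xv$, where $v$ has smaller depth and $X$ is a monomial of negative degree in one of the three affine algebras, say at $\tp_i$. On $\PP^1$ polar parts can be prescribed freely. By averaging, we find an equivariant map $\widetilde X$ with polar part $X$ at $\tp_i$ and no poles outside the orbit of $\tp_i$. Then $Xv$ has the same image in the covacua as $Xv-\widetilde Xv$, whose depth is at most that of $v$.

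By induction, the covacua are a quotient of the depth zero part $U_\kappa^*$. They are even a quotient of its coinvariants under the constant maps $\frg^D=\frg^{\tau\tau'}$, the algebra of type $G_2$. These vanish for $\kappa\ne0$.
\end{proof}

\section{The graded fusion ring}

\subsection{Definition}
Let $K_\sigma$ be the complex vector space with orthonormal basis $[\lambda]$, $\lambda\in P^\ell(\frg,\sigma)$. On $K=\bigoplus_{\sigma\in D}K_\sigma$ define a graded product by
\[
[\lambda_1][\lambda_2]=\sum_\kappa N(\lambda_1,\lambda_2,\kappa^*)[\kappa].
\]
Applying \eqref{eq:fact0} in two ways to $N(\lambda_1,\lambda_2,\lambda_3,\kappa^*)$ shows that it is associative. By Corollary \ref{cor:PRV}(i), $[0]\in K_1$ is a unit. The subring $K_1$ is central, because the monodromies $(\sigma,1,\sigma^{-1})$ and $(1,\sigma,\sigma^{-1})$ give the same marked cover. Let $\tr(x)$ be the coefficient of the unit in $x$. Then \eqref{eq:fact0} and \eqref{eq:factg} give, for $\Gamma=D$,
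\begin{equation}\label{eq:trace}
N_{\mathbf a,\mathbf b}(\lambda_1,\dots,\lambda_n)=\tr\big(\Omega_{a_1,b_1}\cdots\Omega_{a_g,b_g}[\lambda_1]\cdots[\lambda_n]\big),
\quad \Omega_{a,b}=\sum_{\kappa\in P^\ell(\frg,a)}[\kappa][b\kappa^*].
\end{equation}

Define a linear map $\Phi$ from $K$ to the algebra of functions on $P_\ell(\frg)$ as follows. For $\lambda\in P^\ell(\frg,\sigma)$,
\[
\Phi([\lambda])(\mu)=\begin{cases}S^\sigma_{\lambda,\mu}/S_{0,\mu}&\text{if }\sigma\mu=\mu,\\ 0&\text{otherwise.}\end{cases}
\]
We use the untwisted Verlinde formula in the following form \cite{Fal,Tel,Bea}, \cite[Chapter 4]{Kum}.

\begin{theorem}\label{thm:untwisted}
The matrix $S$ is symmetric and unitary, and $\Phi$ restricts to a ring isomorphism from $K_1$ onto the functions on $P_\ell(\frg)$.
\end{theorem}

\subsection{The twisted components as modules}
The next proposition is the main step of the proof.

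\begin{proposition}\label{prop:module}
For each $\sigma\in D$, the matrix $S^\sigma$ is square and unitary, and $\Phi(xu)=\Phi(x)\Phi(u)$ for all $x\in K_1$ and $u\in K_\sigma$.
\end{proposition}

\begin{proof}
We may assume $\sigma\ne1$, and we restrict all functions to $P_\ell(\frg)^\sigma$. For $\mu$ in this set, $\xi_\mu$ lies in $\exp\frh^\sigma$. So \eqref{eq:weyl} gives, for $\nu\in P_\ell(\frg)$,
\begin{equation}\label{eq:branch}
\Phi([\nu])\,s_0=\sum_\eta[V_\nu:U_\eta]\,s_\eta .
\end{equation}

\smallskip\noindent{\it Step 1: an isometry.}
Every $\eta$ occurring in \eqref{eq:branch} satisfies $(\eta,\theta)\le(\nu,\theta)\le\ell$. Hence Lemma \ref{lem:orth} and Corollary \ref{cor:PRV}(iii) give
\[
\langle\Phi([\nu])s_0,s_0\rangle=[V_\nu:U_0]=\langle[\nu][0_\sigma],[0_\sigma]\rangle .
\]
By linearity, $\langle\Phi(x)s_0,s_0\rangle=\langle x[0_\sigma],[0_\sigma]\rangle$ for all $x\in K_1$.

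Extend $[\nu]\mapsto[\nu^*]$ to a conjugate-linear map $x\mapsto x^*$ on $K_1$. Then $\Phi(x^*)=\overline{\Phi(x)}$, and by Corollary \ref{cor:PRV}(ii) multiplication by $x^*$ on $K_\sigma$ is adjoint to multiplication by $x$. Applying the previous identity to $x^*x$, we get $\|\Phi(x)s_0\|=\|x[0_\sigma]\|$. So there is a well defined $K_1$-linear isometry
\[
\Theta:K_1[0_\sigma]\longrightarrow\{\text{functions on }P_\ell(\frg)^\sigma\},\qquad x[0_\sigma]\mapsto\Phi(x)s_0 .
\]
It is onto, because $\Phi(x)$ is an arbitrary function and $s_0$ vanishes nowhere.

\smallskip\noindent{\it Step 2: orthogonalization.}
We claim that every $[\lambda]\in K_\sigma$ lies in $K_1[0_\sigma]$ and that $\Theta[\lambda]=s_\lambda$. Write $\eta<\lambda$ if $\lambda-\eta$ is a nonzero combination of simple roots with nonnegative real coefficients. A dominant $\eta<\lambda$ again lies in $P^\ell(\frg,\sigma)$, since $\theta_0$ is dominant. By induction, we may assume the claim for all such $\eta$.

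By (R1), there is a dominant $\nu\in P$ with $\res\nu=\lambda$. It lies in $P_\ell(\frg)$, since $(\nu,\theta)=(\lambda,\theta)\le(\lambda,\theta_0^\vee)\le\ell$. Again by (R1), $V_\nu$ contains $U_\lambda$ once, and its other constituents $U_\eta$ have $\eta<\lambda$. Corollary \ref{cor:PRV}(iii) and \eqref{eq:branch} now give
\[
[\nu][0_\sigma]=n_\lambda[\lambda]+\sum_{\eta<\lambda}n_\eta[\eta],\qquad
\Theta([\nu][0_\sigma])=s_\lambda+\sum_{\eta<\lambda}[V_\nu:U_\eta]\,s_\eta ,
\]
with $n_\lambda\ge0$. Thus $n_\lambda[\lambda]$ lies in $K_1[0_\sigma]$, and its image differs from $s_\lambda$ by a combination of the $s_\eta$ with $\eta<\lambda$. The image is orthogonal to these $s_\eta$ because $\Theta$ is an isometry, and so is $s_\lambda$ by Lemma \ref{lem:orth}(i). Hence $\Theta(n_\lambda[\lambda])=s_\lambda$. Taking norms gives $n_\lambda=1$, which proves the claim.

So $\Theta$ is a unitary isomorphism defined on all of $K_\sigma$, and it takes the basis to the rows of $S^\sigma$. Finally $\Theta(u)(\mu)=S_{0,\mu}\Phi(u)(\mu)$, so the $K_1$-linearity of $\Theta$ gives the last assertion.
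\end{proof}

\subsection{Products of twisted components}

\begin{theorem}\label{thm:ring}
The map $\Phi$ is a ring homomorphism on all of $K$.
\end{theorem}

\begin{proof}
For $\sigma\mu=\mu$, put
\[
u^\sigma_\mu=S_{0,\mu}\sum_{\lambda\in P^\ell(\frg,\sigma)}\overline{S^\sigma_{\lambda,\mu}}\,[\lambda].
\]
By Proposition \ref{prop:module}, these elements form a basis of $K$, and $\Phi(u_\mu^\sigma)$ is the characteristic function of $\mu$. Moreover $u^1_\mu K_\sigma=\CC u^\sigma_\mu$, and the $u^1_\mu$ are orthogonal central idempotents. Hence $u^\sigma_\mu u^\tau_{\mu'}=0$ for $\mu\ne\mu'$.

Fix $\mu$ and drop it from the notation. For $\sigma,\tau$ in the stabilizer $D_\mu$ we have $u^\sigma u^\tau=\varphi(\sigma,\tau)u^{\sigma\tau}$ for a scalar $\varphi(\sigma,\tau)$. We must show that $\varphi=1$. This is clear if $\sigma$ or $\tau$ is trivial. By Corollary \ref{cor:PRV}(i) and \eqref{eq:symm},
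\[
\tr(u^\sigma u^{\sigma^{-1}})=S_{0,\mu}^2\sum_\lambda|S^\sigma_{\lambda,\mu}|^2=S_{0,\mu}^2=\tr(u^1),
\]
so $\varphi(\sigma,\sigma^{-1})=1$. This finishes the proof if $|D_\mu|\le2$.

Otherwise $\frg$ has type $D_4$ and $D_\mu=\mathfrak S_3$, since a weight fixed by triality is fixed by all of $D$. Let $\tau\ne\tau'$ be transpositions. By Lemma \ref{lem:S3}, $[0_\tau][0_{\tau'}]=n_0[0_{\tau\tau'}]$ for an integer $n_0\ge0$. Conjugating by the third transposition shows that $n_0$ is unchanged when $\tau$ and $\tau'$ are exchanged. The coefficient of $u^\sigma$ in $[0_\sigma]$ is $S^\sigma_{0,\mu}/S_{0,\mu}>0$, so
\[
\varphi(\tau,\tau')=n_0\,\frac{S_{0,\mu}\,S^{\tau\tau'}_{0,\mu}}{S^\tau_{0,\mu}\,S^{\tau'}_{0,\mu}}=\varphi(\tau',\tau)\ge0 .
\]
On the other hand, $(u^\tau u^{\tau'})(u^{\tau'}u^\tau)=u^1$ gives $\varphi(\tau,\tau')\varphi(\tau',\tau)=1$. Thus $\varphi(\tau,\tau')=1$.

It follows that $u^\tau u^{\tau\tau'}=u^\tau u^\tau u^{\tau'}=u^{\tau'}$. So $u^\tau u^\sigma=u^{\tau\sigma}$ for every transposition $\tau$ and every $\sigma\in\mathfrak S_3$. As the transpositions generate $\mathfrak S_3$, we conclude that $\varphi=1$.
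\end{proof}

\section*{Part III: The Verlinde formula}
In this part we prove Theorem \ref{thm:main}, first for diagram automorphisms and then in general.

\section{The formula for diagram automorphisms}

\begin{proposition}\label{prop:diagram}
Formula \eqref{eq:main} holds, with the matrices \eqref{eq:S}, when $\Gamma$ acts through $D$.
\end{proposition}

\begin{proof}
We may take $\Gamma=D$. For $x\in K_1$, the unitarity of $S$ gives $\tr(x)=\sum_\mu S_{0,\mu}^2\Phi(x)(\mu)$. By Theorem \ref{thm:ring}, \eqref{eq:symm} and the unitarity of $S^a$,
\[
\Phi(\Omega_{a,b})(\mu)=\sum_{\kappa\in P^\ell(\frg,a)}\Phi([\kappa])(\mu)\,\overline{\Phi([\kappa])(b^{-1}\mu)}
=\begin{cases}S_{0,\mu}^{-2}&\text{if }a\mu=b\mu=\mu,\\0&\text{otherwise.}\end{cases}
\]
Now apply $\Phi$ to the product in \eqref{eq:trace}, which lies in $K_1$. Only the $\mu$ fixed by all the $a_j,b_j,m_i$ contribute to its trace, and each contributes $S_{0,\mu}^{2-2g-n}\prod_iS^{m_i}_{\lambda_i,\mu}$.
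\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We may assume that $\Gamma=\Gamma^\circ$, so that $\tC$ is connected, and that $n\ge1$. At $\tp_i$ choose a coordinate $t_i$ in which $m_i$ is a rotation, and let $z_i=t_i^{|m_i|}$. Put $\sigma_i=\sigma_{m_i}$, and choose any $y_i,h_i$ for $m_i$ as in \eqref{eq:yh}.

\subsection{A global gauge transformation}

\begin{lemma}\label{lem:gauge}
There is a rational map $\psi:\tC\dashrightarrow T$ such that $\psi(\gamma q)=\gamma\psi(q)\sigma_\gamma^{-1}$ for all $\gamma\in\Gamma$, and $\psi=y_iz_i^{h_i}(1+O(t_i))$ at each $\tp_i$.
\end{lemma}

\begin{proof}
Let $\mathfrak v\subset\frg$ be the sum of the simple root spaces, and $e\in\mathfrak v$ the sum of the vectors of the pinning. The map $y\mapsto ye$ identifies $T$ with the set of vectors in $\mathfrak v$ whose coordinates are all nonzero. Since $D$ fixes $e$, the first condition says that $\psi e:\tC\dashrightarrow\mathfrak v$ is $\Gamma$-equivariant.

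The Laurent polynomial $y_iz_i^{h_i}e$ is equivariant for the stabilizer of $\tp_i$, so it has a well defined translate at each point of $\Gamma\tp_i$. Choose a rational map $\tC\dashrightarrow\mathfrak v$ agreeing with these finitely many expansions to high order, and average it over $\Gamma$. Each coordinate of the average has the prescribed leading term at every $\tp_i$, and in particular is a nonzero function.
\end{proof}

The map $\psi$ may have zeros and poles at unmarked points. Their effect is given by the well known behavior of $S$ under simple currents, whose proof we recall.

\begin{lemma}\label{lem:current}
Let $x$ be a coweight, and let $\Hcal_\nu$ be the pullback of $\Hcal_0$ along the automorphism $\widehat{z^x}$ of $\hL(\frg,1)$. Then $S_{\nu,\mu}=e^{-2\pi i(\mu,x)}S_{0,\mu}$.
\end{lemma}

\begin{proof}
Pullback along $\widehat{z^x}$ adds $jx$ to a weight of level $j$. After composing with a lift of a suitable element of the affine Weyl group, which does not alter integrable modules, the automorphism permutes the simple root spaces. It then takes the highest weight of $\Hcal_0$ to that of $\Hcal_\nu$, and it fixes the affine Weyl vector, which has level $h^\vee$. Adding these two statements gives $\nu+\rho\in W(\rho+kx)+kQ^\vee$.

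Since $wx-x\in Q^\vee$ for $w\in W$, formula \eqref{eq:S} gives $S_{\nu,\mu}=\zeta e^{-2\pi i(\mu,x)}S_{0,\mu}$, with $|\zeta|=1$ and $\zeta$ independent of $\mu$. As $S_{\nu,0}=S_{0,\nu}>0$, we have $\zeta=1$.
\end{proof}

\subsection{End of the proof}
Take $\psi$ as in Lemma \ref{lem:gauge}. Let $q_1,\dots,q_s$ be the points of $C\setminus\mathbf p$ over which $\psi$ is not regular. Mark a lift of each and attach the weight $0$ to it. This does not change the rank. At the lift of $q_j$ we have $\psi=y'_jz^{x_j}(1+O(z))$, with $y'_j\in T$ and $x_j$ a coweight.

Let $U\subset\tC$ be the complement of all the marked orbits. Let $\mathcal L$ and $\mathcal L'$ be the Lie algebras of regular maps $U\to\frg$ that are equivariant for the given action and for the action $\gamma\mapsto\sigma_\gamma$, respectively. Then $X\mapsto\psi X$ is an isomorphism $\mathcal L'\to\mathcal L$. For $X\in\mathcal L'$, the form $(\psi^{-1}d\psi,X)$ is $\Gamma$-invariant. It descends to $C$, where it has poles only at the marked points. By the residue theorem,
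\begin{equation}\label{eq:residue}
\sum_{p\in\{p_1,\dots,p_n,q_1,\dots,q_s\}}\Res_p(\psi^{-1}d\psi,X)=0 .
\end{equation}
So the central terms in the local isomorphisms \eqref{eq:gauge} add up to zero. The covacua for $\mathcal L$ are therefore the covacua for $\mathcal L'$ of the modules pulled back along $\widehat\psi$.

We identify these modules. At $\tp_i$ we have $\psi=y_iz_i^{h_i}e^Y$, where $Y\in t_i\frh[[t_i]]$ belongs to $\hL(\frg,\sigma_i)$. The last factor contributes the automorphism $e^{\ad Y}$. This does not change the isomorphism class of a highest weight module, on which $Y$ acts locally nilpotently. So the module at $\tp_i$ is $\Hcal_{\lambda_i'}$. For the same reason, and because a constant in $T$ does not change highest weights, the module over $q_j$ is the module $\Hcal_{\nu_j}$ that Lemma \ref{lem:current} attaches to $x_j$.

By Proposition \ref{prop:diagram} and Lemma \ref{lem:current}, the rank is
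\[
\sum_{\mu\in P_\ell(\frg)^{\Gamma}}\frac{\prod_iS^{\sigma_i}_{\lambda_i',\mu}\prod_jS_{\nu_j,\mu}}{(S_{0,\mu})^{n+s+2g-2}}
=\sum_{\mu\in P_\ell(\frg)^{\Gamma}}e^{-2\pi i(\mu,x)}\,\frac{\prod_iS^{\sigma_i}_{\lambda_i',\mu}}{(S_{0,\mu})^{n+2g-2}},
\qquad x=x_1+\dots+x_s .
\]
A weight $\mu$ fixed by $\Gamma$ is a constant element of $\mathcal L'$. For $X=\mu$, equation \eqref{eq:residue} reads
\begin{equation}\label{eq:degree}
(\mu,h_1+\dots+h_n)+(\mu,x)=0 .
\end{equation}
So $e^{-2\pi i(\mu,x)}$ is the product of the exponential factors in Definition \ref{def:S}. This proves Theorem \ref{thm:main}.\qed

\subsection{The choices in the S-matrices}

\begin{corollary}\label{cor:choices}
\textup{(i)} The matrix $S^m$ does not depend on the decomposition \eqref{eq:yh}.

\textup{(ii)} For a given cover, the decompositions of $m_1,\dots,m_n$ can be chosen so that the numerator in \eqref{eq:main} equals $S^{\sigma_1}_{\lambda_1',\mu}\cdots S^{\sigma_n}_{\lambda_n',\mu}$ for every $\mu\in P_\ell(\frg)^{\Gamma^\circ}$.
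\end{corollary}

\begin{proof}
(i) We have proved that $N(\lambda,\kappa)=\sum_\mu S^m_{\lambda,\mu}S^{m^{-1}}_{\kappa,\mu}$ for arbitrary choices at the two points. Fix the choice at the second point. The matrix $S^{m^{-1}}$ is invertible, so this identity determines $S^m$.

(ii) Let $x$ be the coweight in \eqref{eq:degree}. Write $x=x'+(1-\sigma_1)x''$ with $x'\in\frh^{\sigma_1}$. Since $e^{2\pi ix}=1$ in $T$, we may replace $(y_1,h_1)$ by $(y_1e^{2\pi ix''},h_1+x')$. After this change, $h_1+\dots+h_n$ is orthogonal to all the fixed weights.
\end{proof}

\begin{example}
For other choices the exponential factors are needed. Let $\frg=\mathfrak{sl}_2$ with fundamental weight $\omega$, and let $\Gamma=\ZZ/3$ be generated by $m=e^{2\pi ih}$, where $h=\omega/3$. Take the cover of $\PP^1$ with monodromies $(m,m,m)$, and the modules with $\lambda_i'=0$. Theorem \ref{thm:main} and Lemma \ref{lem:current} give the rank
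\[
\sum_{j=0}^\ell(-1)^jS_{0,j\omega}^2=\sum_{j=0}^\ell S_{\ell\omega,j\omega}S_{0,j\omega}=0,
\]
whereas the sum without signs equals $1$. For odd $\ell$ the vanishing can be seen directly. The coroot, viewed as a constant equivariant map, acts on each module with eigenvalues in $-\ell/3+2\ZZ$. It therefore acts invertibly on the tensor product.
\end{example}

\end{document}
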